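\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Ill-posedness for non-flat targets]{Critical ill-posedness for one-dimensional wave maps into every non-flat compact target}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave map equation on $\R^{1+1}$, with compact target and zero initial velocity, is ill-posed in $H^{1/2}$ exactly when the target is not flat. In that case the solution map is unbounded near every datum, even with values in $\dot B^{1/r}_{r,\infty}$ for arbitrarily large finite $r$, and the critical norm of a smooth solution with small data can grow as fast as $(\log T)^{1-o(1)}$. For spheres the loss of regularity is sharp: generic $H^{1/2}$ data leave $VMO$ instantly, while the flow is continuous into $H^s_{loc}$ for all $s<1/2$. The ill-posedness comes from an exponential instability of geodesics.
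\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth compact connected Riemannian manifold of dimension $d$ without boundary, isometrically embedded in a Euclidean space. We study the Cauchy problem
\begin{equation}\label{wm}
\nabla_t\phi_t=\nabla_x\phi_x,\qquad \phi(0)=f,\qquad \phi_t(0)=0
\end{equation}
for maps $\phi:\R^{1+1}\to M$. Smooth data give unique global smooth solutions, which depend smoothly on the data; see \cite{gu}, \cite{lady}. For $0<s<1$ and an interval $I$ we put
$$\|g\|_{\dot B^s_{r,q}(I)}=\big\|h^{-s}\|g(\cdot+h)-g\|_{L^r(I\cap(I-h))}\big\|_{L^q((0,\infty),dh/h)},\qquad \dot H^s=\dot B^s_{2,2}.$$
Adding the $L^r$ norm gives the inhomogeneous norms. The critical, or scale-invariant, case is $s=1/r$.

In space dimension $n\ge2$ there is a global theory for data small in $\dot H^{n/2}$; see \cite{tao2}, \cite{tataru}. In one dimension, Machihara, Nakanishi and Tsugawa \cite{mnt}, following Keel and Tao \cite{kt}, determined the Sobolev range of local well-posedness to be $s>1/2$. At the critical regularity the basic negative result is the following.

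\begin{theorem}[Tao \cite{tao}]\label{taothm}
Let $M=S^{m-1}$ with $m>2$. There are data $f$, with $f-e_1$ arbitrarily small in $C_0^\infty$, for which $\|\phi(T)\|_{\dot H^{1/2}}$ grows like $(\log T)^{1/2}$ and $\|\phi(T)\|_{\dot B^{1/2}_{2,1}}$ grows like $\log T$.
\end{theorem}

By scaling, this gives ill-posedness in both spaces near constant data. Failure of smooth or uniformly continuous dependence in the critical Sobolev space is shown in \cite{kt} and \cite{dg}. For H\"older spaces of exponent at most $1/2$, unboundedness of the first Picard iterate is shown in \cite{bls}.

Theorem \ref{taothm} is proved by a fifth order expansion around a constant, and it is remarked in \cite{tao} that such an expansion should handle general curved targets. Some care is needed here: in Section \ref{remarks} we exhibit a point of positive curvature at which the conclusion of Theorem \ref{taothm} is false. We use a different mechanism, which works for every non-flat target and every base point, and which nearly squares the rate of growth.

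\begin{theorem}\label{growth}
Suppose that $M$ is not flat, and let $p\in M$, $\eps>0$. There is a smooth $f$, equal to $p$ on $(-\infty,0]$, with $\|f\|_{\dot H^{1/2}}+\|f'\|_{L^2}\le\eps$, such that
$$\|\phi(T)\|_{\dot H^{1/2}}\gtrsim\frac{\log T}{(\log\log T)^2}\qquad\text{for all large }T.$$
Moreover $\|\phi(T)\|_{\dot B^{1/r}_{r,\infty}}\to\infty$ as $T\to\infty$, for every $1<r<\infty$.
\end{theorem}

Here $f-p$ does not have compact support, and this cannot be avoided. For smooth compactly supported data, such as those of Theorem \ref{taothm}, $\phi_x$ is bounded in $L^1\cap L^2$ by \eqref{pohl} below. The $\dot H^{1/2}$ norm is then $O((\log T)^{1/2})$, and all the $\dot B^{1/r}_{r,\infty}$ norms stay bounded.

The local version of the result holds at every datum, time and place. We say that $g$ has \emph{$k$ oscillations of size $\delta$ in $I$} if there is an interval $[a,a+(k+1)h]\subset I$ with
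\begin{equation}\label{osc}
\frac1{kh}\int_a^{a+kh}|g(x+h)-g(x)|\,dx>\delta.
\end{equation}
In that case $g$ has mean oscillation at least $\delta/2$ on some subinterval of length $2h\le2|I|/k$, and H\"older's inequality gives
\begin{equation}\label{lower}
\|g\|_{\dot B^s_{r,\infty}(I)}\ge\delta k^{1/r}h^{1/r-s}.
\end{equation}

\begin{theorem}\label{main}
Suppose that $M$ is not flat. There is $\delta=\delta(M)>0$ such that the following holds for every smooth $f:\R\to M$, every non-empty open interval $I$ and every compact set $\mathcal T\subset\R\setminus\{0\}$.
\begin{itemize}
\item[(a)] Let $1<r<\infty$ and $1<q\le\infty$. There are smooth data $f_k$ with $\|f_k-f\|_{B^{1/r}_{r,q}}\to0$ such that $\phi_k(t)$ has $k$ oscillations of size $\delta$ in $I$ for every $t\in\mathcal T$. In particular
$$\inf_{t\in\mathcal T}\|\phi_k(t)\|_{\dot B^{1/\tilde r}_{\tilde r,\infty}(I)}\to\infty\qquad\text{for every }1<\tilde r<\infty.$$
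\item[(b)] Let $0<s,\sigma<1/2$. There are smooth data $f_k$ with $\|f_k-f\|_{H^s}\to0$ and $\inf_{t\in\mathcal T}\|\phi_k(t)\|_{\dot H^\sigma(I)}\to\infty$.
\end{itemize}
\end{theorem}

The endpoint $q=1$ is discussed in Proposition \ref{small}.

\begin{corollary}\label{iff}
If $M$ is flat, the solution map of \eqref{wm} extends continuously from $H^{1/2}_{loc}(\R;M)$ to $C(\R;H^{1/2}_{loc})$. If $M$ is not flat and $t\neq0$, then $f\mapsto\phi(t)\in H^{1/2}_{loc}$ has no continuous extension to any non-empty open subset of $H^{1/2}_{loc}(\R;M)$.
\end{corollary}

It is natural to ask whether part (b) persists at $s=1/2$, so that critical data lose a positive number of derivatives. For the sphere the answer is no. Hence Theorem \ref{main} cannot be improved in this respect.

\begin{theorem}\label{sphere}
Let $M=S^{m-1}$ with $m>2$.
\begin{itemize}
\item[(a)] The solution map of \eqref{wm} has a unique continuous extension from $H^{1/2}_{loc}(\R;M)$ to $C(\R;H^\sigma_{loc})$, for every $0<\sigma<1/2$.
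\item[(b)] For all $f$ in a dense $G_\delta$ subset of $\{f:\R\to M:f-e_1\in H^{1/2}\}$, all $t\ne0$ and all non-empty open intervals $I$, the solution $\phi(t)$ given by (a) lies neither in $VMO(I)$ nor in any $\dot B^{1/r}_{r,\infty}(I)$, $1<r<\infty$.
\end{itemize}
\end{theorem}

For hyperbolic targets the answer is the opposite one.

\begin{theorem}\label{hyp}
Suppose that $d\ge2$ and $M$ has constant curvature $-1$. Let $f$ be smooth, $t_0\ne0$, $0<\sigma<1/2$, and let $I$ be a non-empty open interval. There are smooth $f_k$ with $\|f_k-f\|_{H^{1/2}}\to0$ and $\|\phi_k(t_0)\|_{\dot H^\sigma(I)}\to\infty$.
\end{theorem}

We now set up the proofs. Let $u=x+t$, $v=x-t$, and write $W=W_f(u,v)$ for the solution in these co-ordinates. Then \eqref{wm} becomes
$$\nabla_uW_v=\nabla_vW_u=0,\qquad W(u,v)=W(v,u),\qquad W(x,x)=f(x).$$
This gives Pohlmeyer's conservation laws \cite{pohl}
\begin{equation}\label{pohl}
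|W_u(u,v)|=\tfrac12|f'(u)|,\qquad |W_v(u,v)|=\tfrac12|f'(v)|.
\end{equation}
The chain rule and uniqueness give the conformal invariance
\begin{equation}\label{conf}
W_{f\circ\rho}(u,v)=W_f(\rho(u),\rho(v))
\end{equation}
for every smooth $\rho$, monotone or not.

By finite speed of propagation and \eqref{conf}, $W_f(u,v)$ depends only on the path $c$ traced by $f$ between $v$ and $u$, and not on its parametrization. We write
$$W_f(u,v)=\Phi(c).$$
In Euclidean space, $\Phi(c)$ is the midpoint of the two ends of $c$. We write $\bar c$ for the reversed path, and $ab$ for $a$ followed by $b$. Paths are reparametrized to be constant near their ends before they are joined. By \eqref{pohl},
\begin{equation}\label{lip}
|\Phi(acb)-\Phi(c)|\le\tfrac12\big(\operatorname{length}(a)+\operatorname{length}(b)\big).
\end{equation}
Like parallel transport, $\Phi$ ignores a path that is immediately retraced.

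\begin{lemma}\label{cancel}
We have $\Phi(ab\bar bc)=\Phi(ac)$.
\end{lemma}

\begin{proof}
Let $f$ trace the four paths on $[0,1],\dots,[3,4]$, be constant near the integers, and satisfy $f(x)=f(4-x)$ on $[1,3]$. On $[0,3]$ we have $f=f\circ\rho$ for a smooth $\rho$ with $\rho(1)=\rho(3)=1$. By \eqref{conf}, $W(1,v)=W(3,v)$ for $0\le v\le3$. The same argument applies for $1\le v\le4$. By \eqref{pohl}, $W_u=0$ for $u$ near $1$ or $3$. These statements also hold with $u$ and $v$ exchanged.

We may therefore delete the strips $1<u<3$ and $1<v<3$ from $[0,4]^2$ and glue what remains. The result is a smooth symmetric wave map whose diagonal is $ac$, and the claim follows from uniqueness.
\end{proof}

The proof of Theorem \ref{taothm} in \cite{tao} amounts to finding a loop $c$ at $e_1$ with $\Phi(c)\ne e_1$. Our replacement is that $\Phi$ depends on the path in an exponentially sensitive way.

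\begin{proposition}\label{key}
Suppose that $M$ is not flat. There are $\delta_0,\kappa,L_0>0$ such that for every $p\in M$ and $L\ge L_0$ there are smooth paths $c_0,c_1:[0,1]\to M$ with
$$c_0(0)=c_1(0)=p,\qquad c_0(1)=c_1(1),\qquad |c_0'|,|c_1'|\le L,\qquad |c_0-c_1|\le e^{-\kappa L},$$
and $|\Phi(c_0)-\Phi(c_1)|\ge\delta_0$.
\end{proposition}

Section \ref{data} deduces Theorems \ref{growth} and \ref{main} from this proposition, and Section \ref{dev} proves it. Theorems \ref{sphere} and \ref{hyp} and Corollary \ref{iff} are proved in Section \ref{loss}.

\section{Construction of the data}\label{data}

We first show that a long thin loop can be traced at small cost in the critical norms. The device is the usual logarithmic cutoff. Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'\le2$. For $n\ge1$ let $\rho_n(x)=\chi(1+n^{-1}\log|x|)$.

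Given paths $a_0,a_1:[0,1]\to M$ with the same initial point and the same final point, define the \emph{switch}
$$S[a_0,a_1](x)=\begin{cases}a_0(\rho_n(x)),&x\le0,\\ a_1(\rho_n(x)),&x\ge0.\end{cases}$$
This is a smooth map which traces $\bar a_0a_1$. It equals $a_0(1)$ for $|x|\ge1$, and it equals $a_0(0)$ on the \emph{plateau} $|x|\le e^{-n}$. We call $S[\bar b,\bar b]$ the \emph{spike} along $b$; it traces $b\bar b$. Wherever the data are constant and equal to $a_0(1)$, we may insert a translate of $S[a_0,a_1](\cdot/w)$. We call $w$ its radius.

\begin{lemma}\label{cost}
If $|a_0'|,|a_1'|\le L$ and $|a_0-a_1|\le\eta$, then for $1<r<\infty$
$$\|S[a_0,a_1]\|_{\dot B^{1/r}_{r,q}}\lesssim_r n^{1/q}(L/n+\eta),\qquad \|S[a_0,a_1]'\|_{L^r}\lesssim_r(L/n)e^{n(1-1/r)}.$$
\end{lemma}

\begin{proof}
Write $S=S[a_0,a_1]$. The second bound holds because $|S'(x)|\le2L/(n|x|)$ and $S'=0$ on the plateau. For $h>0$ we have
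$$|S(x+h)-S(x)|\le\frac{2L}n\big|\log|1+h/x|\big|+\eta1_{[-h,0]}(x).$$
Since $\log|1+1/x|\in L^r$, the quantity $h^{-1/r}\|S(\cdot+h)-S\|_{L^r}$ is $O(L/n+\eta)$. For $h\le e^{-n}$ it is $O((L/n)(he^n)^{1-1/r})$, by the second bound. For $h\ge1$ it is $O((L/n)h^{-1/r})$, since $|S-a_0(1)|\le(2L/n)|\log|x||\,1_{|x|\le1}$. Taking the $L^q(dh/h)$ norm gives the first bound.
\end{proof}

Next we describe the basic pattern. Let $c_0,c_1$ have the same endpoints, and suppose that the data equal $c_0(1)$ on an interval $P$. Divide $P$ into $2k$ intervals of length $h$. At their centres insert, alternately, $S[c_0,c_1]$ and $S[c_1,c_0]$ with a radius $w\le h/4$. We call this a \emph{comb}. It traces $(\bar c_0c_1\bar c_1c_0)^k$, which cancels completely by Lemma \ref{cancel}.

Suppose that the path traced from a point $v$ to the left end of $P$ agrees with $c_0$ up to cancellations. If $u\in P$ lies outside the switches, then Lemma \ref{cancel} gives
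\begin{equation}\label{comb}
W(u,v)=\begin{cases}\Phi(c_0)&\text{if an even number of switches of the comb precede }u,\\ \Phi(c_1)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By time symmetry we may assume $\mathcal T=[t_-,t_+]$ with $t_->0$. Fix $x_0\in I$ and choose $0<\theta<t_-/3$ with
$$[x_0-2\theta,x_0+2\theta]\subset I,\qquad 6\theta\sup_{[x_0-2t_+,x_0]}|f'|\le\delta_0.$$
Let $t_i=t_-+i\theta$ run over the finitely many such points of $\mathcal T$, and put $u_i=x_0+t_i$, $v_i=x_0-t_i$. We will change $f$ only in the disjoint intervals $|x-u_i|<\theta/2$.

First make $f$ constant near each $u_i$. This can be done by a change which is arbitrarily small in $W^{1,r}$, and hence in $B^{1/r}_{r,q}$. Let $b_i$ be the path now traced on $[v_i,u_i]$. Given $k$, take $L$ large, and let $c_0,c_1$ be the paths of Proposition \ref{key} for $p=f(v_i)$. Insert at $u_i$ a spike along $\bar b_ic_0$, and insert in its plateau $P_i$ a comb with $2k$ switches.

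In the comb we take $n=e^{\kappa L}$. By Lemma \ref{cost} and scale invariance, its $\dot B^{1/r}_{r,q}$ norm is $O(kLn^{1/q-1})$, which is small for large $L$ because $q>1$. For the spike we have $\eta=0$, so its norm is small if its own parameter $n$ is large. The $L^r$ norms are small if the radius of the spike is small. We may thus arrange that the new data $f_k$ satisfy $\|f_k-f\|_{B^{1/r}_{r,q}}\le1/k$.

The insertions to the left of $u_i$ cancel. So the path from $v_i$ to $P_i$ reduces to $b_i\bar b_ic_0$, and then to $c_0$. Hence \eqref{comb} holds with $v=v_i$.

Given $t\in\mathcal T$, choose $i$ with $|t-t_i|\le\theta$. If $u=x+t\in P_i$, then $x\in I$, and $v=x-t$ satisfies $|v-v_i|\le3\theta$. The data were not changed between $v$ and $v_i$, so \eqref{pohl} gives
$$|\phi_k(t,x)-W_{f_k}(u,v_i)|\le\delta_0/4.$$
Thus $|\phi_k(t,x+h)-\phi_k(t,x)|\ge\delta_0/2$ whenever $u$ and $u+h$ lie in $P_i$ outside the switches. This gives \eqref{osc} with $\delta=\delta_0/5$, and proves (a).

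For (b), fix $L=L_0$ and choose the spikes as above, small in $H^{1/2}$. The plateaus are now fixed. By \eqref{lower},
$$\|\phi_k(t)\|_{\dot H^\sigma(I)}\gtrsim\delta|P_i|^{1/2-\sigma}k^\sigma,$$
which is as large as we wish for large $k$. Finally let $w\to0$. Each switch has $H^s$ norm $O(w^{1/2-s})$, so the combs become small in $H^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
If the functions $g_i$ have disjoint supports, then at most two of the differences $g_i(x)-g_i(x')$ are non-zero, and so
\begin{equation}\label{orth}
\Big\|\sum_ig_i\Big\|_{\dot H^{1/2}}^2\le2\sum_i\|g_i\|_{\dot H^{1/2}}^2.
\end{equation}
For large $j$ put
$$n=2^j,\qquad L=\kappa^{-1}\log n,\qquad k=\lfloor n/j^4\rfloor,\qquad R_j=e^{4n}.$$
Take $c_0,c_1$ from Proposition \ref{key}. Start with the spike of radius $1$ along $c_0$, and insert in its plateau a comb with $2k$ switches, all with parameter $n$. Thus $h=e^{-n}/k$, and we choose $w=he^{-n}$. By Lemma \ref{cost} and \eqref{orth}, the resulting map $g_j$ satisfies
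$$\|g_j\|_{\dot H^{1/2}}^2\lesssim kL^2/n\lesssim j^{-2},\qquad \|g_j'\|_{L^2}^2\lesssim ke^n/w\le n^2e^{3n}.$$
Let $f(x)=g_j(x/R_j-2)$ on $[R_j,3R_j]$ for $j\ge j_0$, and let $f=p$ elsewhere. These intervals are disjoint, so $f$ is smooth. It satisfies the required smallness condition if $j_0$ is large.

Let $2R_j\le T<2R_{j+1}$. If $u\in[R_j,3R_j]$, then $v=u-2T<0$. The earlier blocks cancel, so \eqref{comb} applies to the $j$-th comb. Hence $\phi(T)$ has $k$ oscillations of size $\delta_0/5$, which gives the assertion about Besov norms.

Moreover $\phi(T)$ has $2k$ transition points. On the two sides of each, at distances between $R_jw$ and $R_jh/2$, it takes the values $\Phi(c_0)$ and $\Phi(c_1)$. Therefore
$$\|\phi(T)\|_{\dot H^{1/2}}^2\gtrsim k\int_w^{h/2}\!\!\int_w^{h/2}\frac{dx\,dx'}{(x+x')^2}\gtrsim kn\gtrsim\frac{n^2}{j^4}.$$
Since $n\sim\log T$ and $j\sim\log\log T$, the theorem follows.
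\end{proof}

\section{The deviation of $\Phi$}\label{dev}

We prove Proposition \ref{key} by perturbing data which lie on a geodesic. Let $\gamma:\R\to M$ be a unit speed geodesic, with a parallel orthonormal frame $E_1=\gamma',E_2,\dots,E_d$. Let $K(x)$ be the symmetric matrix of the Jacobi operator $R(\cdot,\gamma')\gamma'$ in this frame. Both $K$ and $K'$ are bounded, and all constants below are uniform in $\gamma$. The linearization of the wave map equation at the solution $\gamma(x)$ is
\begin{equation}\label{lin}
\psi_{tt}=\psi_{xx}+K(x)\psi,\qquad\text{that is,}\qquad4\psi_{uv}+K\psi=0.
\end{equation}

We use Riemann's method \cite[Ch.~V]{ch}. The Riemann function $\cR(z;z')$ is the matrix solution of \eqref{lin} in $z\in\R^{1+1}$ which equals $\Id$ on both null lines through $z'$. It has the form $\cR(z;z')=G(t-t',x,x')$, and Picard iteration gives
\begin{equation}\label{picard}
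|\cR(z;z')|\le\exp\big(C|u-u'|^{1/2}|v-v'|^{1/2}\big).
\end{equation}
Let $m(T)$ be the supremum of $|G(t,x,y)|$ over all geodesics and all points with $\max(|t|,|x-y|)\le T$. Note that both timelike and spacelike separations are allowed.

In the variable $z'$ we have the adjoint equation $4\cR_{u'v'}+\cR K(x')=0$. Integrating this equation and its first derivatives along null lines, we bound $\cR_{u'}$, $\cR_{v'}$, $\cR_{u'u'}$ and $\cR_{v'v'}$. Since $G_t=\cR_{v'}-\cR_{u'}$ and $G_{ty}=\cR_{v'v'}-\cR_{u'u'}$, we obtain
\begin{equation}\label{deriv}
|G_t|+|G_{ty}|\lesssim(1+T)^2m(T)\qquad\text{for }\max(|t|,|x-y|)\le T.
\end{equation}
The integrations stay in the null rectangle with corners $z,z'$. So $m(T)$ may be replaced in \eqref{deriv} by the right-hand side of \eqref{picard}.

\begin{lemma}\label{rate}
The limit $\Lambda=\lim_{T\to\infty}T^{-1}\log m(T)$ exists and is finite. If $M$ is not flat, then $\Lambda>0$.
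\end{lemma}

\begin{proof}
Consider the solution operators of \eqref{lin} on $W^{1,\infty}\times L^\infty$, from a line $t=\text{const}$ or $x=\text{const}$ to a parallel line at distance at most $T$. Let $N(T)$ be the supremum of their norms, over all geodesics. Then $N(T+T')\le N(T)N(T')$, so $T^{-1}\log N(T)$ has a finite limit.

Riemann's formula, \eqref{deriv} and integration along null lines give $N(T)\lesssim(1+T)^4m(T)$. Conversely, restrict $\cR(\cdot;z')-\Id$ to one of the four sectors bounded by the null lines through $z'$, and extend it by zero. The result solves \eqref{lin} with a bounded source, and has zero Cauchy data on $t=t'$ or on $x=x'$. By Duhamel's formula, $m(T)\lesssim(1+T)N(T)$. This proves the first claim.

Suppose now that some geodesic has conjugate points. Then its index form is negative on some $\psi_1\in C_0^\infty$. That is, $\langle H\psi_1,\psi_1\rangle<0$ for the self-adjoint operator $H=-\partial_x^2-K$. By the spectral theorem, the solution $H^{-1/2}\sin(tH^{1/2})\psi_1$ of \eqref{lin} grows exponentially in $L^2$. Its support grows only linearly, so it also grows exponentially in $L^\infty$. Hence $\Lambda>0$.

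Suppose instead that there are no conjugate points. We use the theorem of Hopf \cite{hopf} and Green \cite{green}: a compact Riemannian manifold without conjugate points has non-positive total scalar curvature, and the total is zero only if the manifold is flat. So in our case the Ricci curvature has a negative mean $-c$ on the unit tangent bundle. The geodesic flow preserves Liouville measure. Hence for each $T>1$ there is a geodesic with
$$\int_1^T\tr K\,dx\le-c(T-1).$$

Let $\omega$ be large, and solve the matrix equation $Y''=(\omega^2-K)Y$ with $Y(0)=0$, $Y'(0)=\Id$. Then $e^{\omega t}Y(x)$ solves \eqref{lin}. Riemann's formula from the line $x=0$ gives
\begin{equation}\label{Yup}
|Y(T)|=\Big|\frac12\int_{-T}^TG(-t',T,0)e^{\omega t'}dt'\Big|\le Tm(T)e^{\omega T}.
\end{equation}
The symmetric matrix $U=Y'Y^{-1}$ satisfies $U'+U^2=\omega^2-K$. Put $\omega_\pm=(\omega^2\pm\sup|K|)^{1/2}$. By Riccati comparison, $U$ is defined for all $x>0$ and
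$$\omega_-\coth(\omega_-x)\le U(x)\le\omega_+\coth(\omega_+x).$$
Hence $Z=U-\omega\Id$ is $O(1/\omega)$ for $x\ge1$. We integrate the trace of $Z'+2\omega Z+Z^2=-K$ and get
$$2\omega\int_1^T\tr Z\,dx\ge(c-C\omega^{-2})(T-1)-C.$$
Fix $\omega$ so large that $C\omega^{-2}\le c/2$. Since $(\log\det Y)'=\tr U$, we conclude that
$$d\log|Y(T)|\ge\log\det Y(T)\ge\Big(d\omega+\frac c{4\omega}\Big)T-C.$$
Comparing with \eqref{Yup}, we find $\Lambda\ge c/(4d\omega)$.
\end{proof}

The growth just found may be in a spacelike direction. To reach it from data at rest, we allow the data to run back and forth along $\gamma$. Let $\rho$ be smooth with $|\rho'|\le1$, and put
$$X=\tfrac12(\rho(u)+\rho(v)),\qquad\tau=\tfrac12(\rho(u)-\rho(v)).$$
The solution with data $\gamma\circ\rho$ is $\gamma(X)$, and the linearized problem is
\begin{equation}\label{linrho}
4\psi_{uv}+\rho'(u)\rho'(v)K(X)\psi=0,\qquad\psi|_{t=0}=\psi_0,\qquad\psi_t|_{t=0}=0.
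\end{equation}
In null co-ordinates its Riemann function is $\cR(\rho(u),\rho(v);\rho(u'),\rho(v'))$. This is bounded by $m(t-t')$ when $z'$ lies in the backward light cone of $z$. Riemann's formula reads
\begin{equation}\label{riem}
\psi(u,v)=\frac{\psi_0(u)+\psi_0(v)}2+\frac12\int_v^uG_t(\tau,X,\rho(y))\rho'(y)\psi_0(y)\,dy.
\end{equation}
From now on $\psi_0$ is smooth and supported in $[-1,1]$.

\begin{lemma}\label{lingrow}
Let $0<\lambda<\Lambda$. For all large $T$ there are $\gamma,\rho,\psi_0$ as above such that $\|\psi_0\|_{C^1}\le1$ and $\sup_{0\le t\le T}\|\psi(t)\|_\infty\ge e^{\lambda T}$.
\end{lemma}

\begin{proof}
Let $\eps>0$ be small and $T$ large. After shifting the parameter of a suitable geodesic, we have $|G(t,x_1,0)|\ge e^{(\Lambda-\eps)T}$ for some $|t|,|x_1|\le T$. On the other hand $G(x_1,x_1,0)=\Id$. By the mean value theorem there are $|t_1|\le T$ and unit vectors $e,e'$ with
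$$\langle G_t(t_1,x_1,0)e,e'\rangle\ge e^{(\Lambda-2\eps)T}.$$
By \eqref{deriv}, half of this lower bound persists for $G_t(t_1,x_1,y)$ when $|y|\le w:=e^{-4\eps T}$. Let $\psi_0(y)=w\beta(y/w)e$, where $\beta\ge0$ is a fixed non-zero bump function on $[-1,1]$ with $\|\beta\|_{C^1}\le1$.

Put $u=|x_1+t_1|+3$ and $v=-|x_1-t_1|-3$. This point has time co-ordinate at most $T+3$. Choose $\rho$ with $|\rho'|\le1$, equal to the identity on $[-1,1]$, such that $\rho(u)=x_1+t_1$ and $\rho(v)=x_1-t_1$. Then \eqref{riem} gives
$$|\psi(u,v)|\gtrsim w^2e^{(\Lambda-2\eps)T}=e^{(\Lambda-10\eps)T}.$$
Take $10\eps<\Lambda-\lambda$ and replace $T$ by $T-3$.
\end{proof}

The passage to the nonlinear equation follows the classical scheme in which linear growth dominates a quadratic error; see for instance \cite[Ch.~5]{henry}. We use the Fermi co-ordinates
$$\Xi(\xi)=\exp_{\gamma(\xi^1)}\Big(\sum_{j\ge2}\xi^jE_j(\xi^1)\Big).$$
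This map is a local diffeomorphism, with uniform bounds, on a tube of fixed radius around the axis $\R e_1$. The Christoffel symbols of the pulled back metric vanish on the axis, and $\partial_j\Gamma^i_{11}=K_{ij}$ there.

\begin{lemma}\label{nonlin}
Let $\mu>\Lambda/2$. There are $a_0,C>0$, depending only on $M$ and $\mu$, with the following property. Suppose that $\psi$ solves \eqref{linrho} and
$$\|\psi_0\|_{C^1}\le e^{-\mu T},\qquad|\psi|\le e^{\mu(t-T)}\quad\text{for }0\le t\le T.$$
If $0<a\le a_0$, then the wave map with data $\Xi(\rho e_1+a\psi_0)$ equals $\Xi(Xe_1+\zeta)$, where
$$|\zeta-a\psi|\le Ca^2e^{2\mu(t-T)}\qquad\text{for }0\le t\le T.$$
\end{lemma}

\begin{proof}
Write $|g|_1=|g|+|g_u|+|g_v|$. Integrating \eqref{linrho} along null lines gives $|\psi|_1\lesssim e^{\mu(t-T)}$. In co-ordinates the wave map equation is $\xi_{uv}+\Gamma(\xi)(\xi_u,\xi_v)=0$. So $g=\zeta-a\psi$ has zero Cauchy data and, while $|\zeta|_1$ is small, satisfies
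$$4g_{uv}+\rho'(u)\rho'(v)K(X)g=O(|\zeta|_1^2).$$
Suppose that $|g|_1\le ae^{\mu(t-T)}$ up to some time, and fix $\Lambda<\lambda'<2\mu$. Up to that time, Duhamel's formula gives
$$|g|\lesssim a^2\int_0^t(t-t')e^{\lambda'(t-t')}e^{2\mu(t'-T)}\,dt'\lesssim a^2e^{2\mu(t-T)}.$$
Integration along null lines gives the same bound for $|g|_1$. For small $a$ this improves the assumption. Since $g$ is smooth and has compact support in $x$, a continuity argument completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\Lambda/2<\mu<\lambda<\Lambda$, let $T=L/10$, and take $\gamma,\rho,\psi$ from Lemma \ref{lingrow}. Let $A$ be the maximum of $e^{-\mu t}|\psi|$ on $0\le t\le T$. It is attained at a point $(u_*,v_*)$ with time co-ordinate $t_*$, and $A\ge e^{(\lambda-\mu)T}$.

By finite speed of propagation, $u_*\ge-1$ and $v_*\le1$. From \eqref{picard}, \eqref{deriv} and \eqref{riem} we have
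$$A\lesssim e^{-\mu t_*}(1+t_*)^2\exp\big(C(1+|u_*|)^{1/2}(1+|v_*|)^{1/2}\big).$$
Since $u_*-v_*=2t_*$, a bound on either $|u_*|$ or $|v_*|$ would imply a bound on $A$. Hence $u_*\to+\infty$ and $v_*\to-\infty$ as $T\to\infty$.

Divide $\psi$ by $Ae^{\mu t_*}$, and apply Lemma \ref{nonlin} on $[0,t_*]$ with a fixed small $a$. Let $f_0=\gamma\circ\rho$, let $f_1$ be the perturbed data, and put $D=W_{f_1}-W_{f_0}$. The two data have speed at most $2$, agree outside $[-1,1]$, and differ by $O(1/A)$. We also have
\begin{equation}\label{line}
|D(u_*,v_*)|\gtrsim a,\qquad|D(u,v_*)|\lesssim ae^{\mu(u-u_*)/2}\quad\text{for }v_*\le u\le u_*.
\end{equation}

It remains to move the initial point to $p$. Let $\ell=\operatorname{diam}M+1$. Change both data on $(-\infty,v_*)$ in the same way, keeping them smooth with speed at most $2$, so that they equal $p$ at $v_*-\ell$. This does not affect \eqref{line}. We claim that on the rectangle $v_*\le u\le u_*$, $v_*-\ell\le v\le v_*$,
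\begin{equation}\label{strip}
|D_v(u,v)|\lesssim|D(u,v)|+\int_{v_*}^u|D(u',v)|\,du'.
\end{equation}

Let $\Pi_i$ be the orthogonal projection onto the tangent space of $M$ at $W_{f_i}$. The vector $Y_i=\partial_vW_{f_i}$ is parallel in $u$. This means that $\partial_uY_i=\Omega_iY_i$, where $\Omega_i=[\partial_u\Pi_i,\Pi_i]$ is skew-symmetric. Also $Y_0=Y_1$ on $u=v_*$. If $Q(u,u')$ is the orthogonal propagator of $\Omega_1$, then
$$D_v=\int_{v_*}^uQ(u,u')\Big([\partial_{u'}(\Pi_1-\Pi_0),\Pi_1]+[\partial_{u'}\Pi_0,\Pi_1-\Pi_0]\Big)Y_0\,du'.$$
By \eqref{pohl}, $Q$, $\Pi_i$ and $Y_0$ are bounded together with their $u'$ derivatives. Moreover $|\Pi_1-\Pi_0|\lesssim|D|$. Integrating by parts in the first term proves \eqref{strip}.

For $\nu>0$ let
$$N_\nu(v)=\sup_{v_*\le u\le u_*}e^{\nu(u_*-u)}|D(u,v)|.$$
By \eqref{strip}, $|N_\nu'|\le C_\nu N_\nu$ almost everywhere. By \eqref{line} and Gronwall's inequality, $N_\nu(v_*-\ell)\sim a$ both for $\nu=\mu/2$ and for $\nu=\mu/4$. If $u^*$ attains the supremum in $N_{\mu/4}(v_*-\ell)$, then
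$$a\lesssim e^{\mu(u_*-u^*)/4}|D(u^*,v_*-\ell)|\lesssim ae^{-\mu(u_*-u^*)/4}.$$
So $u_*-u^*\lesssim1$ and $|D(u^*,v_*-\ell)|\gtrsim a$. In particular $u^*>1$ for large $T$.

Let $c_i$ be the restriction of $f_i$ to $[v_*-\ell,u^*]$. These paths start at $p$ and have the same final point. Reparametrize both on $[0,1]$ in the same way, with speed at most $4(2T+\ell)\le L$. The proposition follows with $\kappa=(\lambda-\mu)/20$.
\end{proof}

\section{The size of the loss}\label{loss}

We begin with hyperbolic targets. Here the paths $c_0,c_1$ can be chosen so that $c_0$ has bounded length after cancellation. The plateau therefore need not shrink.

\begin{proof}[Proof of Theorem \ref{hyp}]
On vectors normal to $\gamma$ we have $K=-1$ and $G(t,x,y)=I_0(\sqrt{(x-y)^2-t^2})$, where $I_0$ is the modified Bessel function. On tangential vectors $G=1$. Thus $\Lambda=1$.

Let $\psi_0=\beta e_2$, and choose $\rho$ and $(u,v)$ as in the proof of Lemma \ref{lingrow}, with $t_1=1$ and $x_1=T$. We may take $\rho$ to be first decreasing and then increasing. For $|y|\le1$ and $b=\sqrt{(T-y)^2-1}$, the normal part of $-G_t(1,T,y)$ is $I_0'(b)/b\sim T^{-3/2}e^T$. So \eqref{riem} and \eqref{deriv} give
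$$|\psi(u,v)|\gtrsim T^{-3/2}e^T,\qquad|\psi|\le C_\eps e^{(1+\eps)t}\quad\text{for }t\ge0.$$
Apply Lemma \ref{nonlin} on $[0,T+3]$ to $\psi/(C_\eps e^{\mu(T+3)})$, with $\mu=1+\eps$ and $a=e^{-3\eps T}$. At $(u,v)$ the linear term has size at least $ae^{-2\eps T}$ for large $T$, and the error is $O(a^2)$. Restricting the two data to $[v,u]$, we obtain paths $c_0,c_1$ on $[0,1]$ with the same endpoints, with speeds $O(T)$, and with
$$|c_0-c_1|\le e^{-T},\qquad|\Phi(c_0)-\Phi(c_1)|\gtrsim e^{-5\eps T}.$$
After cancellation $c_0$ becomes $c_*=\gamma|_{[T-1,T+1]}$, which has length $2$. Its initial point is arbitrary, since $\gamma$ is.

We may assume $t_0>0$. Fix $x_0\in I$, and make $f$ constant near $u_0=x_0+t_0$ and $v_0=x_0-t_0$ by a small change. Let $b_0$ be the path traced on $[v_0,u_0]$, and let $c_*$ start at $f(v_0)$. Insert at $u_0$ a spike along $\bar b_0c_*$, of any prescribed small $H^{1/2}$ norm. Since this path has speed bounded independently of $T$, the plateau $P$ can be chosen independently of $T$. We also arrange that $P-2t_0$ lies in the interval of constancy around $v_0$.

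Insert in $P$ a comb with $k=\lfloor e^{T/4}\rfloor$ and $n=e^T$. By Lemma \ref{cost} its $\dot H^{1/2}$ norm is $O(Te^{-T/4})$, and its $L^2$ norm is small for small $w$. By \eqref{comb} and \eqref{lower},
$$\|\phi(t_0)\|_{\dot H^\sigma(I)}\gtrsim|P|^{1/2-\sigma}e^{\sigma T/4-5\eps T}.$$
Take $\eps<\sigma/20$ and let $T\to\infty$.
\end{proof}

We turn to the sphere. We use the zero curvature representation of \cite{pohl}, \cite{zm}; see also \cite{tu}. Choose real symmetric matrices $\Gamma_1,\dots,\Gamma_m$ with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}\Id$, and identify $p\in S^{m-1}$ with the orthogonal matrix $\sum p_j\Gamma_j$. Put $A=W^{-1}W_u$ and $B=W^{-1}W_v$; these matrices are skew-symmetric. The equation $W_{uv}=-(W_u\cdot W_v)W$ gives $A_v+B_u=0$, and $A_v-B_u=[A,B]$ holds identically. These two relations show that the system
\begin{equation}\label{lax}
E_u=\frac{1-\lambda}2EA,\qquad E_v=\frac{1-\lambda^{-1}}2EB
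\end{equation}
is compatible for every complex $\lambda\ne0$.

Let $\lambda=e^{i\theta}$ and $\nu=\sin^2(\theta/2)$. Along the diagonal, with data given by a path $c$ on $[0,1]$, the system becomes $E'=\nu Ec^{-1}c'$. Let $J=J_c(\lambda)$ be the value $E(1)$ of the solution with $E(0)=\Id$. This is a real orthogonal matrix. It is here that the vanishing of the initial velocity is used.

If instead we integrate \eqref{lax} from $(0,0)$ to $(1,0)$ and then to $(1,1)$, we get a factorization $J=J_+J_-$. The matrices $J_+^{\pm1}$ are entire in $\lambda$, and $J_-^{\pm1}$ are entire in $\lambda^{-1}$. We have $J_+^{-1}=J_+^t$, and $J_+$ is real for real $\lambda$. Finally
$$J_+(1)=\Id,\qquad\Phi(c)=c(0)J_+(-1).$$
Let $\|\cdot\|$ be the normalized $L^2$ norm on the unit circle, with the Hilbert--Schmidt norm on matrices. Since $J$ is orthogonal,
\begin{equation}\label{same}
\|J_+^{-1}\|=\|J_+\|=\|J_-^{-1}\|.
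\end{equation}

\begin{lemma}\label{area}
Let $c(s,x)$ be a smooth family of paths with fixed endpoints, and let $\alpha(s)=\int|c_s\wedge c_x|\,dx$. Then
$$|\partial_sJ|\lesssim\alpha\sin^2\theta,\qquad|\partial_s\Phi|\lesssim\alpha\|J_+\|^2.$$
\end{lemma}

\begin{proof}
Put $a=c^{-1}c_x$ and $b=c^{-1}c_s$, so that $a_s-b_x=[a,b]$. Differentiation gives
$$\partial_x\big(E_sE^{-1}-\nu EbE^{-1}\big)=(\nu-\nu^2)E[a,b]E^{-1}.$$
Here $b$ vanishes at the endpoints, $|[a,b]|\lesssim|c_s\wedge c_x|$, and $\nu-\nu^2=\frac14\sin^2\theta$. The first bound follows by integration.

Next let
$$Z=J_+^{-1}(\partial_sJ)J_-^{-1}=J_+^{-1}\partial_sJ_++(\partial_sJ_-)J_-^{-1}=:Z_++Z_-.$$
The positive Fourier coefficients of $Z$ are those of $Z_+$, and $Z_+(1)=0$. By the first bound, $Y=Z/(\lambda-\lambda^{-1})$ is smooth on the circle. Since $\hat Z(j)=\hat Y(j-1)-\hat Y(j+1)$, we have
$$Z_+(-1)=-2\sum_{j>0\text{ odd}}\hat Z(j)=-2\hat Y(0).$$
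By Cauchy--Schwarz and \eqref{same}, this is $O(\alpha\|J_+\|^2)$. As $\partial_s\Phi=\Phi Z_+(-1)$, the second bound follows.
\end{proof}

The next lemma is a quantitative form of the argument by which Brander \cite{brander} showed that the Birkhoff factorization does not degenerate in this setting.

\begin{lemma}\label{birk}
Suppose that $|J_c-J_{\tilde c}|\le1/4$ in operator norm on the circle, for some path $\tilde c$ of length $\ell$. Then the factor $J_+$ of $J_c$ satisfies $\|J_+\|\le e^{C(1+\ell)}$.
\end{lemma}

\begin{proof}
The function $J_{\tilde c}$ is $O(\ell)$-Lipschitz in $\theta$. By Jackson's theorem there is a trigonometric polynomial $Q$ of degree $n\lesssim1+\ell$ with $|J_c-Q|\le1/2$. Write
$$J_+=QJ_-^{-1}+(J_c-Q)J_-^{-1}.$$
The first term has no frequencies above $n$. By \eqref{same}, the second has norm at most $\frac12\|J_+\|$. Hence
$$\|J_+\|\le2\sum_{j=0}^n|\hat J_+(j)|\lesssim4^n\sup_{|\lambda|\le1/4}|J_+|,$$
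by Cauchy's estimates. Now $|J_+|\lesssim\|J_+\|$ on $|\lambda|\le1/2$. On the real axis $J_+$ is orthogonal, and so bounded. The two constants theorem in each half disc gives $|J_+|\lesssim\|J_+\|^\vartheta$ on $|\lambda|\le1/4$, for an absolute $\vartheta<1$. Thus $\|J_+\|^{1-\vartheta}\lesssim4^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Let $f$ range over a sequence of smooth maps converging in $H^{1/2}_{loc}$. All estimates below are uniform along the sequence. Fix a bounded interval $I$ which contains $x\pm t$ for all $(t,x)$ under consideration. By symmetry we take $t\ge0$.

We use the standard extension of a $VMO$ map to a strip \cite{bn}. Let $\tilde F(\cdot,y)$ be the mollification of $f$ at scale $y$. Then
$$\operatorname{dist}(\tilde F,M)^2+y^2|\nabla\tilde F|^2\lesssim y^{-2}\iint_{[x-y,x+y]^2}|f(a)-f(b)|^2\,da\,db.$$
The functions $|f(a)-f(b)|^2/|a-b|^2$ are locally uniformly integrable along the sequence. So for some small $y_0$, the nearest point projection $F$ of $\tilde F$ to $M$ is smooth on $I\times[0,y_0]$, with $F(\cdot,0)=f$. The displayed bound also gives
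\begin{equation}\label{ext}
y^2\sup_I|\nabla F(\cdot,y)|^2+y\int_I|\nabla F(\cdot,y)|^2+\int_0^y\!\!\int_I|\nabla F|^2\le\eps(y),
\end{equation}
where $\eps(y)\le1$ decreases to $0$ as $y\to0$. Applied to a single rough map, the same construction shows that smooth maps are dense in both spaces of data in the theorem.

Put $V(x,y)=\int_0^y|F_y(x,y')|\,dy'$ and $V(x)=V(x,y_0)$. By Cauchy--Schwarz,
\begin{equation}\label{V}
\|V(\cdot,y)\|_{L^2(I)}^2\le y.
\end{equation}
For $v\le a\le b\le u$ in $I$ and $0\le y\le y_0$, let $c^y$ be the image under $F$ of the polygonal line through
$$(v,0),\quad(a,0),\quad(a,y),\quad(b,y),\quad(b,0),\quad(u,0).$$
We parametrize each edge by a fixed cutoff, so that the family is smooth. Note that $c^0$ traces $f|_{[v,u]}$. By Lemma \ref{area} and \eqref{ext}, $|J_{c^y}-J_{c^0}|\lesssim\eps(y_0)$, and we choose $y_0$ so small that this difference is at most $1/8$. The path with $a=v$, $b=u$, $y=y_0$ has length at most $V(u)+V(v)+C$. So it can serve as $\tilde c$ in Lemma \ref{birk} for every $c^y$. The second bound of Lemma \ref{area} then gives
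\begin{equation}\label{compare}
|\Phi(c^y)-W_f(u,v)|\le\Theta(u,v)\int_0^y\!\!\int_a^b|\nabla F|^2,\qquad\Theta(u,v)=e^{C(1+V(u)+V(v))}.
\end{equation}

First take $a=v$ and $b=u$. By \eqref{lip},
$$|W_f(u,v)-W_{F(\cdot,y)}(u,v)|\le V(u,y)+V(v,y)+\Theta(u,v)\eps(y).$$
By \eqref{V}, the right-hand side tends to zero in measure in $x$ as $y\to0$, uniformly in $t$. The left-hand side is bounded, so it tends to zero in $L^2_x$, with the same uniformity. For fixed $y$, the maps $F(\cdot,y)$ converge smoothly along the sequence, and hence so do their solutions. It follows that the solutions $\phi$ form a Cauchy sequence in $C(\R;L^2_{loc})$.

Next take $a=u-h$, $b=u$ and $y=h$. By \eqref{lip} and \eqref{compare},
$$|W_f(u,v)-W_f(u-h,v)|\le\Theta(u,v)\Delta(u),$$
where
$$\Delta(u)=V(u-h,h)+V(u,h)+\int_{u-h}^u|F_x(x,h)|\,dx+\int_0^h\!\!\int_{u-h}^u|\nabla F|^2.$$
Each term of $\Delta$ has $L^2$ norm $O(h^{1/2})$, by \eqref{ext} and \eqref{V}. For the last term, note that it is at most $1$ and has integral at most $h$. The analogous estimate holds when the path is shortened by $h$ at its left end.

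By \eqref{V} we have $V(x,h)\le1$ outside a set of measure $h$. Outside this set,
$$V(x)\le1+\int_h^{y_0}\eps(y)^{1/2}\frac{dy}y=o(\log(1/h)).$$
So, at any fixed time, $\Theta\le h^{-o(1)}$ outside a set of measure $O(h)$. On the exceptional set we use only that $\phi$ is bounded. Comparing both $W_f(u,v)$ and $W_f(u+h,v+h)$ with $W_f(u+h,v)$, we obtain
$$\|\phi(t,\cdot+h)-\phi(t)\|_{L^2_{loc}}\le h^{1/2-o(1)},$$
locally uniformly in $t$. Thus the sequence is locally bounded in $H^\sigma$ for every $\sigma<1/2$. By interpolation it converges in $C(\R;H^\sigma_{loc})$. This holds for every convergent sequence of smooth data, and smooth data are dense, so (a) follows.

For (b), let $I$ have rational endpoints, and let $U_{k,I}$ be the set of data for which $\phi(t)$ has $k$ oscillations of size $\delta$ in $I$ whenever $1/k\le|t|\le k$. This set is open, by (a), the strictness of \eqref{osc} and the compactness of the set of times. It is dense by Theorem \ref{main}(a) with $r=q=2$. By Baire's theorem the intersection of all the $U_{k,I}$ is a dense $G_\delta$. Its elements have the stated properties, by the remarks following \eqref{osc}.
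\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
The extension $F$ above is available for any compact target, so smooth data are dense. The non-flat case therefore follows from Theorem \ref{main}(a).

If $M$ is flat, let $\pi:\R^d\to M$ be its Riemannian universal cover. Then $W_f=\pi(\frac12\tilde f(u)+\frac12\tilde f(v))$, where $\tilde f$ is a lift of $f$. If smooth data converge in $H^{1/2}_{loc}$, then their extensions $F$ converge in $H^1(I\times(0,y_0))$, and locally uniformly for $y>0$. Since $\pi$ is a local isometry, suitably normalized lifts of these extensions converge in the same senses. Their traces $\tilde f$ thus converge in $H^{1/2}(I)$. Composition with $\pi$ is continuous on $H^{1/2}_{loc}$, and the claim follows.
\end{proof}

\section{Further remarks}\label{remarks}

The spikes used above have large amplitude, so they are not small in $\dot B^{1/2}_{2,1}$. Norm inflation from that space also occurs for every non-flat target, by an argument closer to that of \cite{tao}.

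\begin{proposition}\label{small}
Suppose that the curvature tensor of $M$ does not vanish at $p$. There are smooth $f_k$, equal to $p$ outside $[-2,2]$, with $\|f_k\|_{\dot B^{1/2}_{2,1}}\to0$ and $\|\phi_k(1)\|_{\dot H^{1/2}}\to\infty$.
\end{proposition}

\begin{proof}
Choose $X,Y\in T_pM$ with $R(X,Y)\ne0$. Let $\beta$ be a simple loop at $0$ in the plane they span, and let $c=\exp_p(\eps\beta)$ with $\eps$ small. By smooth dependence on the data, the curve $\sigma=W_c(\cdot,0)$ equals $\exp_p(\eps\beta/2+O(\eps^2))$, with the error in $C^1$.

We claim that $\Phi(bc)\ne\Phi(b)$ for some geodesic segment $b$ of length at most $\eps$ ending at $p$. Suppose not. Taking $b$ trivial, we see that $\sigma$ is closed. Now take data which trace a geodesic up to $x=0$ and then $c$ on $[0,1]$. Then $W(1,v)=W(0,v)$ as long as the geodesic traced on $[v,0]$ is short. Since $W_v$ is parallel in $u$, transport around the loop $W(\cdot,v)$ fixes the direction of the geodesic. Letting the length tend to zero and varying the direction, we find that transport around $\sigma$ is the identity. But this transport equals $\Id+C\eps^2R(X,Y)+O(\eps^3)$ with $C\ne0$. This proves the claim.

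Let $f$ trace $\bar bb$ on $[-2,0]$, resting at the initial point of $b$ on $[-3/2,-1/2]$. Let it trace $c$ on $[1,1+w]$, and equal $p$ elsewhere. Its $\dot B^{1/2}_{2,1}$ norm is $O(\eps)$, uniformly in $w$. The map $\phi(1)$ equals $\Phi(b)$ on $[-1/2,0]$ and $\Phi(bc)$ on $[w,1/2]$. So its $\dot H^{1/2}$ norm tends to infinity as $w\to0$.
\end{proof}

By contrast, Theorem \ref{taothm} itself does not extend to every point of non-zero curvature. Consider the cigar metric $|dz|^2/(1+|z|^2)$ on the complex plane, which is positively curved. Its wave map equation
$$z_{uv}=\frac{\bar zz_uz_v}{1+|z|^2}$$
is explicitly solvable; see M\"uller and Weigt \cite{mw}. (In this example bars denote complex conjugation.) Given a compactly supported $f$, put $\sigma=W_f(\cdot,v_0)$ with $v_0$ to the left of the support. Solve $\bar aa'=\bar\sigma\sigma'$ with $a(v_0)=1$, so that $|a|^2=1+|\sigma|^2$. Let
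$$z=a(u)\sigma(v)+\sigma(u)a(v),\qquad\zeta=a(u)\bar a(v)+\sigma(u)\bar\sigma(v),\qquad b=\sigma'/\bar a.$$
Then $|\zeta|^2=1+|z|^2$, $z_u=b(u)\bar\zeta$, $z_v=b(v)\zeta$ and $z_{uv}=b(u)b(v)\bar z$. So $z$ is a wave map. It agrees with $W_f$ on the lines $u=v_0$ and $v=v_0$, and hence everywhere. In particular $f=2a\sigma$, so $\sigma$ has compact support. For large times the solution is thus a sum of two compactly supported travelling waves, and its $\dot H^{1/2}$ norm stays bounded. The same holds for data small in $C_0^\infty$ on any compact surface containing a neighbourhood of the origin of the cigar.

For spheres and other symmetric spaces, the instability of geodesics as wave maps is well known; see \cite{ss}, \cite{tu}. The point of Lemma \ref{rate} is that every compact non-flat target has such an instability, provided that spacelike directions are allowed.

Two questions remain open here. We do not know the optimal rate of growth in Theorem \ref{growth}. We also do not know exactly which targets behave like the sphere in Theorem \ref{sphere}(a), and which lose all derivatives as in Theorem \ref{hyp}.

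\end{document}
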